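\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Deformation classes of curves of degree six on cubics]
{Deformation classes of curves of degree 6 on cubic surfaces in $\R P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pairs formed by a nonsingular real cubic surface and a
nonsingular quadric section of it, up to rigid isotopy and projective
transformations. There are 594 classes; they refine the 376 topological
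types found by Mikhalkin. A class is determined by the way the curve splits
the surface into two halves, by the dividing type of the curve, and by two
further invariants. One of them comes from the homology class of the Arnold
surface. The other is a Brown invariant, needed only when all 27 lines are real.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ and $g$ be real forms of degrees 3 and 2 in four variables. Assume
that the surface $\C B=\{f=0\}\subset\C P^3$ is nonsingular and that $g$ cuts
on it a nonsingular curve $\C A$ of degree 6. The real parts are denoted by
$\R B$ and $\R A$. A \emph{rigid isotopy} is a path of such pairs $(B,A)$. Two
pairs are \emph{deformation equivalent} if one of them is rigidly isotopic to
a real projective image of the other. Thus the deformation classes are the
connected components of the moduli space of pairs.

The topological type of $(\R B,\R A)$ is the \emph{real scheme}. The sets
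$\{g\ge0\}$ and $\{g\le0\}$ are the \emph{halves} of $\R B$. We call the real
scheme together with this splitting the \emph{coloured scheme}; the colouring
carries information only if $\R B$ is not connected. The curve is of
\emph{type I} if $[\R A]=0$ in $H_1(\C A;\Z/2)$, that is, if $\R A$ is empty or
divides $\C A$. Otherwise it is of \emph{type II}.

Mikhalkin \cite{Mi} found all the real schemes; there are 376 of them.
Deformation classifications are known in several neighbouring problems.
Degtyarev and Zvonilov \cite{DZ} treated the same curves on the quadric, and
Finashin and Kharlamov \cite{FK} treated plane sections of cubic surfaces.
Nikulin \cite{N1} classified plane sextics. Nikulin and Saito \cite{NS} reduced
the classification of real curves in $|-2K|$ on rational surfaces to a
problem on lattices, and solved it for Picard number at most 2. Josi \cite{J}
classified plane sextics with non-real nodes; his case of three pairs of nodes
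corresponds to our case $\R B\approx\R P^2$.

Here we classify the pairs $(B,A)$ for all five kinds of real cubic surfaces.
Two more invariants are needed. To define them, let $\R A\ne\emptyset$ and name
the halves $B_+$ and $B_-$ as follows. If $\R B$ is connected, we require, as
in \cite{Mi}, that $\chi(B_+)\equiv b_0(\R A)\bmod2$. Equivalently, the
intersection form on $H_1(B_+;\Z/2)$ has even rank. If $\R B$ is not connected,
$B_-$ is the non-orientable half.

\emph{The weight.} Let $A$ be of type I, and let $A^+$ be one of the two parts
into which $\R A$ cuts $\C A$. The Arnold surface $B_-\cup A^+$ (cf.\ \cite{Ar})
has a class $w\in H_2(\C B;\Z/2)$, which does not depend on the part chosen. Put
$$c=\min\{-x^2/2\ :\ x\in H_2(\C B;\Z),\ \conj_*x=x,\ x\equiv w\bmod 2\},$$
and $c=\infty$ if there is no such $x$. For $\R B\approx\R P^2$ this is Josi's
number of crossing pairs.

\emph{The Brown invariant.} Let all 27 lines of $B$ be real. Taking real parts
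of divisors identifies $H_2(\C B;\Z/2)$ with $H_1(\R B;\Z/2)$. So the latter
carries the quadratic function $q(x)=x^2\bmod4$, which is the
Rokhlin--Guillou--Marin function up to sign (cf.\ \cite{Mi,FK}). Let
$b\in\Z/8\cup\{\infty\}$ be the Brown invariant of $q$ on the image of
$H_1(B_+;\Z/2)$. The value $\infty$ means that $q$ does not vanish on the
radical of this image.

\begin{theorem}\label{main}
Two pairs are deformation equivalent if and only if they have the same
coloured scheme, the same type, and the same invariants $c$ and $b$ whenever
these are defined. There are exactly 594 deformation classes:
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\R B$&$\R P^2\sqcup S^2$&$\R P^2$&$\R P^2\#T^2$&$\R P^2\#2T^2$&$\R P^2\#3T^2$\\
\hline
real schemes&31&17&58&113&157\\
classes&50&25&80&144&295\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Theorem \ref{main} follows from Theorems \ref{k123}, \ref{k0} and \ref{disc},
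which list the classes. The proof starts from the reduction of \cite{NS} and
uses the invariants of lattice involutions introduced in \cite{N2}. A priori
these determine only a genus. We show with the help of Miranda--Morrison
theory \cite{MM} that they determine the involution, and then we translate
them into topology.

Section \ref{last} extends the uniqueness statement to all real del Pezzo
surfaces with connected real part. It also shows that some pairs are not
rigidly isotopic to their mirror images. We do not determine all the classes
with this property.

\section{Curves on connected cubic surfaces}

\subsection{Notations}\label{notcon}
Let $\R B\approx\R P^2\#(3-k)T^2$, $0\le k\le3$. Then $B$ is a plane blown up at
$6-2k$ real points and $k$ conjugate pairs. We write $h\R P^2$ for the connected
sum of $h$ projective planes, and $F_m$ for a closed surface $F$ with $m$ holes.

A \emph{code} $(\alpha,\beta,\gamma,F)$ consists of integers $\alpha,\beta\ge0$,
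$\gamma\ge1$ and a closed connected surface $F$ with $\chi(F)=2-2j$, $j\in\Z$,
such that
$$h=9-2k-2j-2\gamma\ge1,\qquad d=5-\alpha-\beta-\gamma\ge0.$$
It stands for the real scheme
$$\la B_+,B_-\ra=\la\alpha\sqcup F_{\beta+\gamma},\
\beta\sqcup h\R P^2_{\alpha+\gamma}\ra.$$
Here $\alpha$ and $\beta$ count disks, and the two remaining pieces are glued
along $\gamma$ circles. The Euler characteristic of $B_-$ is
$$e=2+\beta-\alpha-\gamma-h.$$
By \cite[Theorems 2--5]{Mi}, every real scheme has a code, except for the
empty scheme and the following two, in which $F$ is orientable:
\begin{equation}\label{exc}
\la1\sqcup F_2,\ S^2_2\sqcup\R P^2_1\ra,\qquad
\la F_3,\ S^2_2\sqcup\R P^2_1\ra.
\end{equation}
We include these in the lists by the following convention.

\smallskip
\emph{An entry with $c=0$, $h=1$ and $(\alpha,\beta,\gamma)=(0,0,1)$, $(1,1,1)$ or
$(0,1,2)$ has, instead of the scheme of its code, respectively the empty
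scheme, the first scheme \eqref{exc} or the second scheme \eqref{exc}.}
\smallskip

Define subsets of $\Z/8$ as follows. Let $\BB_\I(0)=\{0\}$, let
$\BB_\I(m)=\{0,4\}$ for even $m>0$, and let $\BB_\I(m)=\emptyset$ for odd $m$.
Let $\BB_\II(0)=\emptyset$ and $\BB_\II(m)=\{-m,-m+2,\dots,m\}$ for $m>0$.

\subsection{Classification}

\begin{theorem}\label{k123}
Let $k=1,2,3$. The deformation classes correspond bijectively to the following
entries:
\begin{itemize}
\item[\bf a.] type II, any code with $d\ge1$;
\item[\bf b.] type I, $c=\infty$, any code with $d$ even such that $F$ is
non-orientable or $\gamma\ge2$;
\item[\bf c.] type I, $0\le c\le k$, any code with $d$ even and $F$ orientable
such that $e\equiv2c\bmod4$, and $e\equiv2c\bmod8$ if $\beta=0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{k0}
Let $k=0$. The deformation classes correspond bijectively to the entries
formed by a code, a type $X\in\{\I,\II\}$, a value of $b$ and, if $X=\I$, a value
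of $c$, subject to the following conditions.
\begin{itemize}
\item[\bf a.] If $b\ne\infty$, then $3-b\in\BB_\II(h)$ and $e-b\in\BB_X(d)$;
moreover $b\in\BB_\I(2j)$ if $F$ is orientable, and $b\in\BB_\II(2j)$ if it is not.
\item[\bf b.] If $b=\infty$, then $\gamma\ge2$ and $\BB_X(d)\ne\emptyset$.
\item[\bf c.] If $X=\I$ and $F$ is non-orientable, then $c=\infty$.
\item[\bf d.] If $X=\I$ and $F$ is orientable, then $c\in\{0,\infty\}$. The value
$0$ requires $e\equiv0\bmod4$, and $e\equiv0\bmod8$ if $\beta=0$. The value $\infty$
requires $\gamma\ge2$, and $\gamma\ge3$ if $b=\infty$ and $e\equiv0\bmod4$.
\end{itemize}
\end{theorem}

The tables count the entries, summed over $\alpha$, $\beta$ and $c$. A cell $m+n$
means $m$ classes of type II and $n$ classes of type I.
\begin{center}\small
\begin{tabular}{|cc|c|c|c|c|c|c|}
\hline
$k$&$\gamma$&$F=S^2$&$T^2$&$2T^2$&$2\R P^2$&$4\R P^2$&total\\
\hline
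3&1&10+15&&&&&25\\
\hline
2&1&10+11&10+11&&10+9&&\\
&2&6+13&&&&&80\\
\hline
1&1&10+8&10+7&10+7&10+9&10+9&\\
&2&6+11&6+10&&6+6&&\\
&3&3+6&&&&&144\\
\hline
\end{tabular}
\end{center}
For $k=0$ the counts are as follows; their sum is 295.
\begin{center}\small
\begin{tabular}{|cc|c|c|c|c|c|c|c|}
\hline
$\gamma$&$b$&$F=S^2$&$T^2$&$2T^2$&$3T^2$&$2\R P^2$&$4\R P^2$&$6\R P^2$\\
\hline
1&0&7+3&7+3&7+2&&7+4&7+3&\\
&2&&&&&7+3&7+4&7+3\\
&4&&8+2&7+2&7+3&&7+3&7+4\\
&6&&&&&7+3&8+3&\\
\hline
2&0&3+4&3+3&&&3+2&&\\
&2&&&&&3+2&3+2&\\
&4&&5+3&3+3&&&3+2&\\
&6&&&&&5+2&&\\
&$\infty$&6+6&6+5&6+5&&6+6&6+6&\\
\hline
3&0&0+1&&&&&&\\
&2&&&&&0+1&&\\
&4&&2+1&&&&&\\
&$\infty$&3+5&3+5&&&3+4&&\\
\hline
4&$\infty$&1+2&&&&&&\\
\hline
\end{tabular}
\end{center}
For example, the one-oval scheme $\la4\R P^2_1,3\R P^2_1\ra$ is shared by six
classes: four of type II with $b=0,2,4,6$, and two of type I with $b=2,6$.

\section{Curves on the non-connected cubic surface}

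\subsection{Notations}
Let $\R B\approx\R P^2\sqcup S^2$. We give Viro's code of the ovals on $\R P^2$
first, and then that of the ovals on $S^2$. Thus $\la\alpha\sqcup1\la\beta\ra\ra$
means $\alpha+1$ ovals lying outside each other, one of which encloses $\beta$
empty ovals. On the sphere one region is chosen as the outer one, and a
superscript $\pm$ says which half contains it.

\subsection{Classification}

\begin{theorem}\label{disc}
The deformation classes with $\R B\approx\R P^2\sqcup S^2$ correspond bijectively
to the 50 entries $(\alpha,\beta)$ below. Subscripts are weights, and each
weight gives a separate entry.
\begin{itemize}
\item[\bf 0.] $\la\alpha\sqcup1\la\beta\ra\ra\sqcup\la\emptyset\ra^-$.\\
Type II: $(0,0)$, $(1,0)$, $(0,1)$, $(2,0)$, $(1,1)$, $(3,0)$, $(2,1)$.\\
Type I: $(2,0)_0$, $(0,2)_{0,2}$, $(3,1)_{0,2}$.
\item[\bf 1.] $\la\alpha+1\ra\sqcup\la\beta+1\ra^+$.\\
Type II: the six pairs with $\alpha+\beta\le2$.\\
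Type I: $(1,0)_0^*$, $(0,1)_1^*$, $(3,0)_1$, $(2,1)_{0,2}$, $(1,2)_1$, $(0,3)_{0,2}$.
\item[\bf 2.] $\la\alpha\sqcup1\la\beta\ra\ra\sqcup\la\emptyset\ra^+$.\\
Type II: the seven pairs with $\alpha\beta=0$ and $\alpha+\beta\le3$.\\
Type I: $(0,0)^*$, $(1,1)_0^*$, $(1,1)_2$, $(4,0)_2$, $(0,4)_{0,2}$.
\item[\bf 3.] $\la\emptyset\ra\sqcup\la\alpha\sqcup1\la\beta\ra\ra^-$.\\
Type II: the seven pairs with $\alpha\beta=0$ and $\alpha+\beta\le3$.\\
Type I: $(0,0)^*$, $(1,1)_1$, $(4,0)_1$, $(0,4)_1$.
\end{itemize}
The five starred entries do not have the scheme of their family. In order of
appearance, their schemes are $\la1\ra\sqcup\la2\ra^-$;
$\la1\la1\ra\ra\sqcup\la1\ra$; the empty curve with $g$ of constant sign;
$\la1\la1\la1\ra\ra\ra\sqcup\la\emptyset\ra^+$; and the empty curve with $g$ of
opposite signs on the two components.
\end{theorem}

\section{Auxiliary lemmas}

\subsection{Forms}
A \emph{form} is a finite $\Z/2$-vector space with a function $Q$ to $\Z/4$ such
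that $Q(x+y)=Q(x)+Q(y)+2\la x,y\ra$ for a bilinear pairing $\la\,,\ra$. It is
\emph{even} if all its values are even. A non-degenerate form has a
characteristic element $w$, defined by $\la w,x\ra\equiv Q(x)\bmod2$, and a Brown
invariant $\Br\in\Z/8$, defined by $\arg\sum i^{Q(x)}=\pi\Br/4$. We use the
following standard facts (see \cite{W}).
\begin{itemize}
\item A non-degenerate form is determined by its dimension $m$, its parity and
$\Br$. The possible values of $\Br$ are $\BB_\I(m)$ for even forms and
$\BB_\II(m)$ for odd ones. Also $Q(w)\equiv\Br\bmod4$.
\item (Witt's theorem.) An isometry between two subspaces of a non-degenerate
form extends to the whole space if neither subspace contains $w$, or if both
contain $w$ and the isometry fixes it.
\end{itemize}
For a degenerate form $P$ we put $\Br P=\Br(P/\rad P)$ if $Q$ vanishes on the
radical $\rad P$, and $\Br P=\infty$ otherwise.

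An \emph{extension} of $P$ is a non-degenerate form $D\supset P$. Its
\emph{excess} is $d=\dim D-\dim P-\dim\rad P\ge0$. It is of type I if its
characteristic element lies in $P$, and of type II otherwise.

\begin{lemma}\label{ext}
Fix $P$, $d$, a residue $e\in\Z/8$ and a type $X$. If $X=\I$, fix also $w\in P$
with $\la w,x\ra\equiv Q(x)\bmod 2$ on $P$. An extension of type $X$ with excess
$d$, Brown invariant $e$ and (if $X=\I$) characteristic element $w$ exists if
and only if one of the following holds:
\begin{itemize}
\item $\Br P\ne\infty$ and $e-\Br P\in\BB_X(d)$;
\item $\Br P=\infty$, $\BB_X(d)\ne\emptyset$, $e\equiv d+\dim(P/\rad P)\bmod2$, and
$Q(w)\equiv e\bmod4$ if $X=\I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P^0$ be a complement of $\rad P$ in $P$, and let $\nu_i$ be a basis of
$\rad P$. Every extension is an orthogonal sum $P^0\oplus G\oplus\bigoplus\Pi_i$.
Here $G$ is a complement of $\rad P$ in $P^\perp$, so $\dim G=d$, and $\Pi_i$ is a
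plane with a basis $\nu_i,\nu_i^*$ such that $\la\nu_i,\nu_i^*\ra=1$. Conversely,
the non-degenerate form $G$ and the values $Q(\nu_i^*)$ can be chosen freely.

The characteristic element of the sum is $w_{P^0}+w_G+\sum Q(\nu_i^*)\nu_i$. So
type I means that $G$ is even, and prescribing $w$ means prescribing the
parities of the $Q(\nu_i^*)$. Finally, $\Br\Pi_i=0$ if $Q(\nu_i)=0$, and
$\Br\Pi_i=2Q(\nu_i^*)$ if $Q(\nu_i)=2$. Hence for $\Br P\neq\infty$ we get
$\Br D=\Br P+\Br G$. For $\Br P=\infty$ we can shift $\Br D$ by any even number in
type II, and by 4 without changing $w$ in type I.
\end{proof}

\subsection{Lattices}
We write $M(n)$ for a lattice $M$ with its form multiplied by $n$, and $U$ for
the even unimodular hyperbolic plane. The \emph{length} of a finite abelian
group is its least number of generators.

\begin{lemma}\label{lat}
Let $T$ and $T'$ be even lattices of signature $(1,m-1)$ whose discriminant
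groups are killed by 4. Then every isomorphism $\discr T\to\discr T'$ of
discriminant forms is induced by an isometry $T\to T'$.
\end{lemma}

\begin{proof}
For $m\le2$ the possible lattices are $\la2\ra$, $\la4\ra$, $U$, $U(2)$, $U(4)$,
$\la2\ra\oplus\la-2\ra$, $\la2\ra\oplus\la-4\ra$ and $\la4\ra\oplus\la-4\ra$. Their
discriminant forms are pairwise distinct. All automorphisms of these forms
come from sign changes and, for $U(2)$ and $U(4)$, from the exchange of the
basis vectors.

For $m\ge3$ we use the criterion of Miranda and Morrison (\cite{MM}, see also
\cite[Section 3]{AD}). For a prime $p$ let $\Z_p$ be the $p$-adic integers and
$\Gamma_p=\{\pm1\}\times\Z_p^\times/(\Z_p^\times)^2$. Let $\Sigma_p\subset\Gamma_p$
consist of the pairs (determinant, spinor norm) of those isometries of
$T\otimes\Z_p$ which act trivially on the discriminant group. Suppose that
$\prod\Sigma_p$ and the diagonal subgroup $\{\pm1\}\times\{\pm1\}$ generate
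$\prod\Gamma_p$. The criterion says that $T$ is then unique in its genus and
$O(T)\to O(\discr T)$ is onto. This suffices, since the signature and the
discriminant form determine the genus \cite{N1}.

For odd $p$ the lattice is unimodular and $\Sigma_p=\Gamma_p$. It remains to show
that $(1,5)\in\Sigma_2$. The Jordan blocks of $T\otimes\Z_2$ have scales 1, 2, 4,
and the first block has even rank. So some block $M(2^i)$, with $M$ unimodular
and $i\le2$, has rank at least 2. If $M$ is odd, take orthogonal $v,z\in M$ with
odd squares and put $v'=v+2z$. If $M$ is even, take $v,z\in M$ with $v^2/2$ odd
and $v\cdot z=1$, and put $v'=v+4z$. In both cases the reflections of $M$ in $v$
and in $v'$ are integral and congruent modulo 4, and $v'^2/v^2\equiv5\bmod8$.
Their product, extended by the identity, gives $(1,5)$.
\end{proof}

\subsection{Homological types}
In the rest of this section $B$ may be any real del Pezzo surface with real
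points, and $A\in|-2K|$ any nonsingular real curve.

Put $H=H_2(\C B;\Z)$ and $\sigma=\conj_*$. Let $H^\pm$ be the eigenlattices of
$\sigma$. Then $K\in H^-$, and $H^+$ is even and negative definite. Let $W$ be
the group of isometries of $H$ which fix $K$ and commute with $\sigma$. The
space $V=H/2H$ carries the form $q(x)=x^2\bmod4$, with characteristic element
$K$. Its subspaces $V^\pm=H^\pm/2H^\pm$ are orthogonal complements of each other.
Their sum is $\ker(1+\sigma)$, and their common radical is
$$R=V^+\cap V^-=(1+\sigma)V.$$

Put $S=H(2)$ and $S^\pm=H^\pm(2)$, and write $\tilde x\in S$ for the copy of
$x\in H$. A \emph{homological type} is an even unimodular lattice $L$ of
signature $(3,19)$, containing $S$ primitively, with an involution $\phi$ which
extends $\sigma$ and whose invariant lattice has exactly one positive square.
Isomorphisms of types must commute with $\phi$ and induce an element of $W$ on $S$.

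The double covering $\pi:Y\to\C B$ branched along $\C A$ is a K3 surface. Its
deck involution $\tau$ has invariant lattice $\pi^*H=S$. For a half $B_0$ of
$\R B$, one of the two lifts of $\conj$ has fixed set $Y_0=\pi^{-1}(B_0)$. This
lift $\phi$ makes $L=H_2(Y;\Z)$ a homological type. The other half gives $\tau\phi$.

\begin{lemma}[{\cite[Theorem 1]{NS}}]\label{per}
For fixed $(H,K,\sigma)$, this construction is a bijection from the deformation
classes of triples $(B,A,B_0)$ to the isomorphism classes of homological types.
\end{lemma}

We comment on the translation. The theorem of \cite{NS} concerns
``$(\mathcal D\R)$-non-degenerate'' triples $(Y,\tau,\phi)$. The condition forbids
$(-2)$-curves on $Y/\tau$ orthogonal to a real class in the interior of the
generic nef cone. Here $-K$ is such a class and is orthogonal to every
$(-2)$-curve, so the condition says that $Y/\tau$ is a del Pezzo surface. In
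\cite{NS} the lattice $S$ is marked up to a subgroup of $W$; we have divided
both sides by $W$. Finally, the embedding of a cubic surface in $\C P^3$ is
anticanonical. It exists in families and is unique up to a projective
transformation, so we get the equivalence of Section 1.

Let $L^\pm$ be the eigenlattices of $\phi$. Put
$$D=(1+\phi)(L/2L),\qquad r=\rk L^+,\qquad a=\dim D,\qquad e=r-10.$$
Since $(L^\pm)^*=\frac12(1\pm\phi)L$, multiplication by 2 identifies both groups
$\discr L^\pm$ with $D$. Their discriminant forms are $\mp Q/2$, where
$$Q((1+\phi)u)=u^2-u\cdot\phi u\bmod4,\qquad \la x,(1+\phi)u\ra=x\cdot u\bmod 2.$$
The characteristic element $w$ of $D$ is given by
$w\cdot u\equiv u\cdot\phi u\bmod2$. Milgram's formula for $L^-$ gives
$\Br D\equiv e\bmod8$.

Regard $V=S/2S$ as a subspace of $L/2L$, and put $P=V\cap D$ and $P^\pm=V^\pm\cap D$.
Thus $x\in H^\pm$ represents an element of $P^\pm$ exactly when
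$\tilde x\in(1\pm\phi)L$. Clearly $R\subset P^\pm$, and $Q=q$ on each of $P^+$ and
$P^-$. Moreover $P=P^++P^-$. Indeed, an element of $P$ is $\sigma$-invariant, so it
is represented by $x_++x_-$ with $x_\pm\in H^\pm$. Applying $1+\phi$ to
$\tilde x_++\tilde x_-\in(1+\phi)L+2L$ gives $\tilde x_+\in(1+\phi)L$. Put
\begin{equation}\label{ab}
\beta=\frac{r-a}2-\dim V^+/P^+,\qquad\alpha=\frac{22-r-a}2-\dim V^-/P^-.
\end{equation}
If $w\in P$, its weight $c$ is defined as in Section 1.

\begin{lemma}[cf.\ \cite{N2}]\label{types}
\textup{(i)} A homological type is determined up to isomorphism by $r$, $a$ and
the $W$-orbit of the following data: the subspace $P$, the form $Q|_P$, the
type of the extension $D\supset P$ and, in type I, the element $w\in P$.

\textup{(ii)} Conversely, take subspaces $R\subset P^\pm\subset V^\pm$, a form $Q$ on
$P=P^++P^-$ equal to $q$ on each $P^\pm$, an integer $r$, and an extension
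$D\supset P$ with $\Br D\equiv r-10$. Assume that $w\notin K+R$. These data come
from a homological type if and only if $\alpha,\beta\ge0$ and
\begin{equation}\label{bdry}
\beta=0\ \text{ and }\ w\in R\quad\Longrightarrow\quad e\equiv2c\bmod8.
\end{equation}
\end{lemma}

\begin{proof}
Let $T^\pm$ be the orthogonal complement of $S^\pm$ in $L^\pm$. Each of them has
one positive square. The map $x\mapsto\tilde x/2$ identifies $V^\pm$ with the
subgroup of elements of order at most 2 in $\discr S^\pm$. Let $\Delta^\pm$ be the
diagonal copy of $P^\pm$ in $(D,\mp Q/2)\oplus\discr S^\pm(-1)$, and put
$\Phi^\pm=(\Delta^\pm)^\perp/\Delta^\pm$. This group is killed by 4.

By \cite[Proposition 1.15.1]{N1} we have $\discr T^\pm=\Phi^\pm$. Conversely, an
even lattice $T^\pm$ with an isomorphism $\discr T^\pm\cong\Phi^\pm$ determines
$L^\pm\supset S^\pm\oplus T^\pm$, together with an identification $\discr L^\pm=D$
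under which the elements of $(L^\pm)^*$ lying in $S^\pm\otimes\mathbb Q$ give
exactly $P^\pm$. Gluing $L^+$ and $L^-$ along $D$ gives $L$ and $\phi$. An element
of $L\cap(S\otimes\mathbb Q)$ is $(\tilde x_++\tilde x_-)/2$, where the classes
$x_\pm\in P^\pm$ coincide in $D$, that is, in $V$. Hence $L$ contains $S$ primitively.

(i) Suppose two types have the same invariants. After applying an element of
$W$, the data coincide. The two forms $D$ have the same dimension, parity and
Brown invariant. By Witt's theorem there is an isometry between them which
is the identity on $P$. It induces isomorphisms of the forms $\Phi^\pm$. By
Lemma \ref{lat} these lift to isometries of the lattices $T^\pm$. Together with
the identity of $S$ they give an isomorphism of types.

(ii) We must decide when the lattices $T^\pm$ exist. By
\cite[Theorem 1.10.1]{N1}, a finite quadratic form $\Phi$ on a 2-group is the
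discriminant form of an even lattice of signature $(1,m-1)$ if and only if:
\begin{itemize}
\item the signature of $\Phi$ is $2-m\bmod8$;
\item $m$ is at least the length of $\Phi$;
\item if $m$ equals the length and all elements of order 2 have integer
squares, then the even 2-adic lattice of rank $m$ with discriminant form $\Phi$
has determinant $\pm|\Phi|$ up to the square of a unit.
\end{itemize}
In our case $m=r-\dim V^+$ for $\Phi^+$, and $m=22-r-\dim V^-$ for $\Phi^-$. The
first condition follows from $\Br D\equiv r-10$. Together with the second, it
excludes $m=0$.

The elements of order at most 2 in $\Phi^\pm$ form the group $Z^\pm/\Delta^\pm$, where
$$Z^\pm=\{(x,y)\in D\oplus V^\pm:\ \la p,x\ra+p\cdot y=0\ \text{ for all }p\in P^\pm\}.$$
Therefore
\begin{equation}\label{len}
\text{length of }\Phi^\pm=a+\dim V^\pm-2\dim P^\pm.
\end{equation}
So $m$ minus the length is $2\beta$ for $\Phi^+$ and $2\alpha$ for $\Phi^-$.

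The square of $(x,y)\in Z^\pm$ is an integer exactly when $\la w,x\ra+K\cdot y=0$.
This holds on all of $Z^\pm$ if and only if it is one of the defining equations.
For $Z^-$ that means $w\in P^-\cap(K+R)$, which is excluded. For $Z^+$, where
$K\cdot y=0$, it means $w\in R$. Thus the third condition matters only for
$\Phi^+$, when $\beta=0$ and $w\in R$.

In that case the 2-adic lattice is $M(2)$ with $M$ even. The lattice $M$ is a
sum of blocks $U$, $A_2$, $U(2)$, $A_2(2)$ and $\la2u\ra$ with $u$ odd. For each
block, rescaling by 2 changes the signature of the discriminant form by 0 or
by 4, according as the odd part of the determinant is $\pm1$ or $\pm3$ modulo 8.
So the third condition says that $\discr M$ and $\Phi^+$ have equal signatures.

The form $\discr M$ is obtained from $\Phi^+$ by doubling the form and dividing
by the elements of order at most 2. The map $(x,\tilde y/2)\mapsto y$, where
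$y\in(H^+)^*$, identifies this quotient with $(H^+)^*/H^+$. Let $v\in H^+$ be a lift
of $w$ with $v^2=-2c$. Then $v/2\in(H^+)^*$, because $w\in R$. Orthogonality to
$\Delta^+$ gives $Q(x)\equiv\la w,x\ra\equiv v\cdot y\bmod2$. So the doubled form is
$$-Q(x)-y^2\equiv-(y-v/2)^2+v^2/4\pmod2.$$
By Milgram's formula its signature is $\rk H^+-2c$. The signature of $\Phi^+$ is
$2-r+\rk H^+$. The two agree exactly when $e\equiv2c\bmod8$.
\end{proof}

An element $x\in H^-$ is the class of a real line bundle on $B$. Let
$w_1(x)\in H^1(\R B;\Z/2)$ be the Stiefel--Whitney class of its real part.

\begin{lemma}\label{top}
For the homological type of $(B,A,B_0)$ the following hold.

\textup{(i)} $e=\chi(B_0)$. The surface $Y_0$ is empty if $(r,a,w)=(10,10,0)$, and is
a pair of tori if $(r,a,w)=(10,8,0)$. Otherwise it consists of a surface of
genus $(22-r-a)/2$ and $(r-a)/2$ spheres.

\textup{(ii)} $w\in P$ if and only if $A$ is of type I. In that case, if
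$\R A\ne\emptyset$, then $w=[B_0\cup A^+]$.

\textup{(iii)} If $Y_0\ne\emptyset$, then $x\in P^-$ if and only if $w_1(x)$ pulls back
to zero on $Y_0$.
\end{lemma}

\begin{proof}
Part (i) is the Lefschetz formula together with the classification of real
K3 surfaces due to Kharlamov and Nikulin \cite[\S3.10]{N1}.

(ii) By Arnold's lemma \cite{Ar}, $w=[Y_0]$. By the Smith sequence of $\tau$, the
transfer $H_2(\C B,\C A;\Z/2)\to H_2(Y;\Z/2)$ is injective. It takes $[B_0]$ to
$[Y_0]$, and on absolute classes it equals $\pi^*$. So $w\in V$ exactly when
$[B_0]$ comes from an absolute class, that is, when $[\R A]=0$ in $H_1(\C A;\Z/2)$.
This absolute class is $[B_0\cup A^+]$.

(iii) A loop $\lambda$ in $Y_0$ bounds a chain $C$ in $Y$. The Viro homomorphism
$H_1(Y_0;\Z/2)\to L^-/(1-\phi)L$ takes $\lambda$ to $z_\lambda=[C-\phi C]$. It
preserves intersection numbers modulo 2, and $\tilde x\cdot z_\lambda$ is, modulo 2,
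the value of $\pi^*w_1(x)$ on $\lambda$ (see \cite{DIK}). So it is injective, and it
is onto because both spaces have dimension $22-r-a$. It remains to note that
$x\in P^-$ means $\tilde x\cdot L^-\subset2\Z$.
\end{proof}

For a cubic surface we also use two classical facts. The Weyl group $W(E_6)$
of isometries of $H$ fixing $K$ maps isomorphically onto $O(V,q)$. A root of
$E_6$ is determined up to sign by its class in $V$.

\section{Proof of Theorem \ref{k123} and Theorem \ref{k0}}

\subsection{Real schemes}
The lattice $H^+$ is spanned by $k$ orthogonal roots, namely the differences of
conjugate exceptional curves. Their classes $\rho_1,\dots,\rho_k$ are a basis of
$V^+=R$, and $q(\rho_i)=2$. Hence $P=P^-$ and $Q|_P=q$. The map $w_1$ and
Poincar\'e duality identify $V^-/R$ with $H_1(\R B;\Z/2)$, preserving the pairings.

Let $\R A\ne\emptyset$. Every component of $B_0$ has boundary, so every loop in
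$B_0$ is homotopic to one which lifts to $Y_0$. By Lemma \ref{top}(iii), $P/R$ is
the annihilator of $H_1(B_0;\Z/2)$. By duality it is the image of the first
homology of the other half. So $\dim(P/\rad P)$ is even for $B_0=B_-$ and odd for
$B_0=B_+$.

Let $\R A=\emptyset$. For $B_0=\emptyset$ we have $w=0$, so $P$ is even and
$\dim(P/\rad P)$ is even. For $B_0=\R B$ the surface $Y_0$ is the orientation
covering, so $P/R$ is spanned by $K$ and this dimension is 1.

By Lemma \ref{per}, the classes of pairs therefore correspond bijectively to
the homological types with $\dim(P/\rad P)$ even. For such a type put $N=\rad P$,
and define $\gamma$ and $j$ by
$$\dim N=k+\gamma-1,\qquad\dim P/N=2j.$$
Let $F$ be the closed surface with $\chi(F)=2-2j$ which is orientable exactly
when $P$ is even. Define $\alpha,\beta$ by \eqref{ab}, and let $d$ be the excess of
$D\supset P$.

The annihilator of $P$ in $V^-$ has radical $N$, and its quotient by $N$ has
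dimension $h=9-2k-2j-2\gamma$. This number is odd. Hence $h\ge1$, the annihilator
is not even, and $K\notin P$. Substituting $a=2k+2\gamma-2+2j+d$ in \eqref{ab} gives
$$\alpha+\beta+\gamma+d=5,\qquad e=2+\beta-\alpha-\gamma-h.$$
So we have attached a code to the type, and the code determines $r$ and $a$.

Suppose that the real scheme of the pair has a code
$(\alpha',\beta',\gamma',F')$. The image of $H_1(B_+;\Z/2)$ has radical of dimension
$\gamma'-1$, with quotient $H_1(F';\Z/2)$. Thus $\gamma=\gamma'$ and $F=F'$. The
surface $Y_0$ consists of one non-spherical component and $\beta'$ spheres. By
Lemma \ref{top}(i) we get $\beta=\beta'$, and then $\alpha=\alpha'$ from $e=\chi(B_-)$.

The remaining schemes are those for which $Y_0$ is empty or a pair of tori. By
Lemma \ref{top}(i) this happens exactly when $w=0$, $e=0$ and $\beta\le1$. Then
$\alpha+\gamma+h=\beta+2$, which leaves the three codes named in Section
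\ref{notcon}. The two schemes \eqref{exc} are told apart by whether the core of
the annulus is null-homologous, that is, by whether $\gamma=1$. This proves the
convention made there.

By Lemma \ref{top}(ii), the type and the weight of the curve are those of the
extension $D\supset P$. For $k=0$ we have $b=\Br P$. For $k\ge1$ we have $\Br P=\infty$.

\subsection{Uniqueness}
Consider two homological types with the same code, the same $\Br P$, the same
type of extension and, in type I, the same weight. In type I we also have
$q(w)\equiv e\equiv q(w')\bmod4$. We construct an isometry $P\to P'$ which permutes
the $\rho_i$ and, in type I, takes $w$ to $w'$.

An element of $R$ of weight $c$ is a sum of $c$ of the $\rho_i$. So the isometry
can be defined on $R$, and also on $w$ if $w\in N$. The function $q$ is linear on
$N$, and it vanishes on $N$ if and only if it vanishes on $N'$. Hence the map
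extends to an isometry $N\to N'$.

If $q|_N=0$, it extends to $P$ by the classification of forms. Otherwise extend
it first to an isomorphism of pairings. This is possible because a
non-degenerate symmetric pairing over $\Z/2$ is determined by its dimension
and parity. The two quadratic functions then differ by $2\lambda$, where
$\lambda$ is linear and vanishes on $N$. We remove the difference by composing
with $x\mapsto x+\lambda(x)\nu$, where $\nu\in N$ and $q(\nu)=2$.

Finally, let $w\in P\setminus N$. Both $w$ and the preimage of $w'$ are
characteristic for $P$, so they differ by some $\nu\in N$, and $q(\nu)=0$. We
compose with $x\mapsto x+\mu(x)\nu$, where $\mu$ is linear, $\mu|_N=0$ and $\mu(w)=1$.

Since $K$ lies in neither $P$ nor $P'$, Witt's theorem extends the isometry to
$V$. The corresponding element of $W(E_6)$ permutes the roots spanning $H^+$ up
to sign, so it lies in $W$. By Lemma \ref{types}(i) the two types are isomorphic.

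\subsection{Restrictions and constructions}
Fix a code. Since $K\notin P$, Lemma \ref{types}(ii) applies. It says that an
entry is realized if and only if the subspace $P$ exists, the extension $D$
exists, and \eqref{bdry} holds.

\emph{The subspace $P$.} Let $k\ge1$. Form the orthogonal sum of the pairing of
$F$, of $\gamma-1$ hyperbolic planes, and of a non-degenerate pairing of
dimension $h$. It has odd dimension $7-2k$, so it is isomorphic to $V^-/R$. The
first summand and one isotropic vector from each plane span the required $P/R$.

Let $k=0$. The abstract form $P$ exists if and only if either $b$ lies in
$\BB_\I(2j)$ or $\BB_\II(2j)$, according to the orientability of $F$, or
$b=\infty$ and $\gamma\ge2$. Embedding $P$ in $V$ amounts to finding an extension
of type II with excess $h$ and Brown invariant $\Br V=1-6\equiv3$. By Lemma
\ref{ext} this requires $3-b\in\BB_\II(h)$ for finite $b$, and nothing for $b=\infty$.

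\emph{The extension $D$.} We have $e\equiv d\bmod2$. By Lemma \ref{ext}, the
condition is $e-b\in\BB_X(d)$ if $\Br P=b$ is finite, and $\BB_X(d)\ne\emptyset$
otherwise. In type I we must also choose a characteristic element $w\in P$ with
$q(w)\equiv e\bmod4$. For finite $b$ this congruence is automatic.

If $F$ is non-orientable, the characteristic elements form a non-zero coset of
$N$, so $c=\infty$. If $\Br P=\infty$, then $q$ takes both values 0 and 2 on this
coset. So a suitable $w$ exists.

If $F$ is orientable, the characteristic elements are the elements of $N$.
Those in $R$ have weights $c=0,\dots,k$ and satisfy $q(w)=2c$. For them we get
$e\equiv2c\bmod4$, and by \eqref{bdry} also $e\equiv2c\bmod8$ if $\beta=0$. The
elements of $N\setminus R$ have $c=\infty$, and they exist when $\gamma\ge2$. For
$k\ge1$ both values 0 and 2 of $q$ occur on them. For $k=0$ and $b=\infty$, the
value 2 always occurs, and the value 0 occurs if and only if $\gamma\ge3$.

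These are the conditions of Theorems \ref{k123} and \ref{k0}. \qed

\section{Proof of Theorem \ref{disc}}

\subsection{The four families}
Now $H^+$ is the root lattice $D_4$. So $\dim V^+=4$, $\dim R=2$, and
$V^-=R\oplus(\Z/2)K$. The function $q$ is 0 on $R$ and 2 on $V^+\setminus R$. The
weight is 2 on $R\setminus\{0\}$ and 1 on $V^+\setminus R$.

By Witt's theorem every isometry of $V^+$ is induced by an element of $W(E_6)$.
This element preserves the roots of $H^+$, so it lies in $W$. Put
$$s=\dim P^+/R,\qquad t=\dim P^-/R.$$
Then $W$ is transitive on the subspaces $P^+$ with given $s$. The stabilizer of
$P^+$ is transitive on $R\setminus\{0\}$ and, if $s=1$, on $P^+\setminus R$.

Let primes refer to the other half, with involution $\phi'=\tau\phi$. The lattice
$T^+$ of $\phi$ is the lattice $T^-$ of $\phi'$. Comparing lengths in \eqref{len} gives
\begin{equation}\label{s}
2s=a-a'+1+2t'.
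\end{equation}
If $Y_0\ne\emptyset$, its total Betti number is $24-2a$. A component of $B_0$ with
boundary contributes twice its own total Betti number. A closed component
$\R P^2$ contributes 2, and a closed component $S^2$ contributes 4. Moreover
$w_1(K)=w_1(\R B)$, so Lemma \ref{top}(iii) gives $t$ and $t'$. We obtain the
following cases.
\begin{itemize}
\item There are ovals on $\R P^2$. Take $B_0=B_-$; then $t=0$ and $t'=1$. The sphere
lies in $B_-$, carries ovals, or lies in $B_+$. Accordingly $a-a'=-3,-1,1$, and
$s=0,1,2$.
\item The curve is empty and $g$ has constant sign. Take $B_0=\emptyset$. Then $w=0$,
so $t=0$. Also $t'=1$, $a=10$ and $a'=9$, so $s=2$.
\item There are ovals on the sphere only, or the curve is empty and the signs
are opposite. Take $B_0=B_-$ or $B_0=S^2$ respectively. Then $t=t'=1$ and
$a-a'=-1$, so $s=1$ and $s'=2$.
\end{itemize}
Thus each pair has exactly one half for which $t=0$ or $t=t'=s=1$.

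We claim that for $t=1$ the condition $t'=1$ is equivalent to $\la K,P^+\ra\ne0$. Let
$u\in L$ be orthogonal to $T^+$. Then $(1+\phi)u=\tilde x$ and $(1-\phi')u=\tilde y$ with
$x\in H^+$ and $y\in H^-$. As $u$ varies, the class of $x$ runs over $P^+$, and the
class of $y$ runs over the space $P^-$ of $\phi'$. Modulo 2 we have
$\la K,x\ra=\tilde K\cdot u=K\cdot y$. The claim follows, since $K\cdot y$ is odd
exactly when $y\notin R$.

By Lemma \ref{per}, the classes of pairs correspond bijectively to the
homological types of four families. In families 0, 1 and 2 we have $t=0$ and
$P=P^+$, and $s$ is the number of the family. In family 3 the space $P$ is the
orthogonal sum of $R$ and a plane with basis $x,K$, where $x\in P^+$, $Q(x)=2$,
$Q(K)=3$ and $\la x,K\ra=1$. Let $d$ be the excess of $D\supset P$. Formula \eqref{ab}
gives the following table.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
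\hline
family&$a$&$\Br P$&$\alpha+\beta+d$&$e$&characteristic elements of $P$\\
\hline
0&$4+d$&0&4&$2+\beta-\alpha$&$R$\\
1&$6+d$&$\infty$&3&$1+\beta-\alpha$&$P$\\
2&$6+d$&4&4&$\beta-\alpha$&$R$\\
3&$6+d$&$-2$&4&$2+\beta-\alpha$&$x+R$\\
\hline
\end{tabular}
\end{center}

\subsection{Restrictions and constructions}
By Lemma \ref{types}(i) and the transitivity noted above, a class is determined
by its family, the numbers $\alpha$ and $\beta$, the type and the weight. In all
families $w\notin K+R$, so existence is decided by Lemmas \ref{ext} and
\ref{types}(ii).

In family 0 the condition of Lemma \ref{ext} is $2+\beta-\alpha\in\BB_X(d)$. In
families 2 and 3 it is $4+\beta-\alpha\in\BB_X(d)$. In type I the weight is 0 or 2
in families 0 and 2, and it is 1 in family 3. In family 1, type II requires
$d\ge1$ and type I requires $d$ even; the weight is 1 if $e\equiv2\bmod4$, and it is
0 or 2 if $e\equiv0\bmod4$.

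Condition \eqref{bdry} affects four cases. It leaves only $c=0$ for $(2,0)$ in
family 0, for $(1,0)$ in family 1 and for $(0,0)$ in family 2. It leaves only
$c=2$ for $(4,0)$ in family 2. The solutions are the $12+14+13+11$ entries of the
theorem.

\subsection{Real schemes}
By Lemma \ref{top}(i), a surface $Y_0$ with two non-spherical components is a
pair of tori. Together with the list in \cite[Theorem 1]{Mi}, this shows that
every coloured scheme is either the scheme of one of the four families, with
some parameters $(\alpha',\beta')$, or one of the five starred schemes.

In the first case $Y_0$ consists of a surface of genus $\alpha'+1-t$ and
$\beta'+2-s$ spheres. So $(\alpha',\beta')=(\alpha,\beta)$ by \eqref{ab}. Three of the
starred schemes are characterized by $Y_0$ being empty or a pair of tori. By
Lemma \ref{top}(i) they are the entry $(1,0)_0$ of family 1 and the type I
entries $(0,0)$ and $(1,1)_0$ of family 2. The empty curve with opposite signs
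has parameters $(0,0)$ in family 3. The scheme $\la1\la1\ra\ra\sqcup\la1\ra$ has
parameters $(0,1)$ in family 1. For each of these last two sets of parameters
there is one class of each type, and it remains to assign the schemes to them.

We use the surface $x^2+y^2=z^3-z$, as in \cite{Mi}. Its real part is smooth, with
the sphere over $-1\le z\le0$. In each example both equations are to be perturbed
slightly, so that the complex pair is nonsingular.

The quadric $x^2+y^2+(z+\frac12)^2=1$ encloses the sphere and misses the other
component. So the empty curve with opposite signs exists. It is of type I, and
hence it is the starred entry of family 3.

Let $-1<z_1<0$ and $1<z_2<z_3$. The quadric
$$x^2+y^2=z^3-z-(z-z_1)(z-z_2)(z-z_3)$$
cuts three horizontal circles, with scheme $\la1\la1\ra\ra\sqcup\la1\ra$. Every real
plane through the $z$-axis meets them transversally in six points. So $\R A$ is
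the full preimage of $\R P^1$ under a real map $\C A\to\C P^1$, and the curve is of
type I. On the other hand, the thin ellipsoid $y^2+\varepsilon(x^2+z^2-4)=0$
encloses a band of the sphere and a disk of the other component. It gives the
scheme $\la1\ra\sqcup\la2\ra^+$, which must therefore belong to the class of type II.
\qed

\section{Other del Pezzo surfaces and mirror images}\label{last}

\begin{theorem}
Consider triples $(B,A,B_0)$, where $B$ is a real del Pezzo surface of any degree
with connected real part, $A\in|-2K|$ is a nonsingular real curve with
$\R A\ne\emptyset$, and $B_0$ is a half of $\R B$. Two triples are deformation
equivalent if and only if the following hold:
\begin{itemize}
\item the halves have the same Euler characteristic and number of components;
\item the curves have the same type;
\item some isometry of the lattices $H_2(\C B;\Z)$ respects $K$, $\conj_*$, the
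subspace $\{x\in V^-:w_1(x)|_{B_0}=0\}$ and, in type I, the class $[B_0\cup A^+]$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are clearly necessary. By Comessatti's theorem, $B$ is obtained
from the plane or a quadric by blowing up real points and conjugate pairs.
Hence $V^+=R$, $P=P^-$ and $Q|_P=q$. By Lemma \ref{top}, applied as in Section 5.1,
the listed data determine $r$, $a$, $P$ and the position of $w$. Now apply Lemmas
\ref{types}(i) and \ref{per}.
\end{proof}

A deformation class of pairs in $\R P^3$ is either one rigid isotopy class or
the union of two mirror ones. The second case occurs. Let $A$ be of type I with
one real component; our lists contain seven such classes. Since $\C A$ is a
canonical curve, the real linear forms are identified with the real holomorphic
differentials on it, up to a common real factor. Taking real parts identifies
this 4-dimensional space with $H^1(\C A/\conj;\R)$. The surface $\C A/\conj$ is
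orientable of genus 2, with one boundary circle. The square of its intersection
form orients $H^1$, and it does not depend on the orientation of the surface.
So the pair determines an orientation of $\R P^3$. This orientation is constant
along a rigid isotopy and is reversed by a reflection. Hence these seven
classes split. Which of the other classes split is not settled here.

\end{document}
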